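\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\wt{\widetilde}

\title{All $k$-triangulations of a surface have the same number of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-triangulation of a surface with marked points on its boundary is a maximal set of arcs such that no $k+1$ of their lifts to the universal cover cross pairwise. We prove, for every $k$ and every compact oriented surface, that all $k$-triangulations have the same number of arcs and decompose into star polygons. When every boundary component is marked, we also prove that the lift of a $k$-triangulation is maximal in the cover, as conjectured by Lepoutre and Pilaud, and that every nontrivial arc has a unique flip. The proof completes a set of arcs by adding the corners of Viennot's shadow lines along curves that cut the surface into a disk.
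\end{abstract}

\maketitle

\section{Introduction}

Any two triangulations of a convex polygon have the same number of diagonals, and the same holds for the arcs of a surface with marked points on its boundary. The usual proof cuts along the arcs and examines the pieces. It breaks down when arcs are allowed to cross.

Fix $k\ge1$. An \emph{$m$-crossing} is a set of $m$ diagonals that cross pairwise in their interiors. Call a set of diagonals \emph{admissible} if it contains no $(k+1)$-crossing, and say that a diagonal $x\notin X$ \emph{can be added} to $X$ if $X\cup\{x\}$ is admissible. A \emph{$k$-triangulation} of a polygon is a maximal admissible set, where sides count as diagonals. Jonsson \cite{Jon} showed that $k$-triangulations are equinumerous with $k$-tuples of non-crossing Dyck paths. Bijections were found by Elizalde \cite{Eli} for $k=2$ and by Serrano and Stump \cite{SS} for all $k$.

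The role of triangles is played by stars. The \emph{star} on vertices $s_0,\dots,s_{2k}$, listed counterclockwise, consists of the diagonals $(s_i,s_{i+k})$, with indices modulo $2k+1$. It is said to lie on the side of $(s_i,s_{i+k})$ that contains $k$ of its other vertices. The \emph{length} of a diagonal is the distance between its ends along the boundary. An \emph{angle} of a set of diagonals is a pair that is consecutive among its diagonals of length at least $k$ at some vertex. Part (a) of the next theorem is from \cite{CP,Nak,DKM}. The statements about stars are due to Pilaud and Santos \cite[Sections 4 and 5]{PS}.

\begin{theorem}\label{th:polygon}
Let $T$ be a $k$-triangulation of a convex $n$-gon, where $n\ge2k+1$.
\begin{enumerate}
\item[(a)] $T$ has $k(2n-2k-1)$ diagonals.
\item[(b)] Every angle of $T$ lies in exactly one star of $T$. A diagonal of $T$ lies in no star if its length is less than $k$, in one star if its length is $k$, and otherwise in two stars, one on each side.
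\item[(c)] If $x\in T$ has length greater than $k$, then exactly one diagonal other than $x$ can be added to $T\setminus\{x\}$. Its ends are vertices of the stars containing $x$.
\end{enumerate}
\end{theorem}

Pilaud and Santos \cite[Section 8]{PS} proposed extending this theory to surfaces. Let $S$ be a compact connected oriented surface, other than a disk, with Euler characteristic $\chi$ and with $n\ge1$ marked points, all on its boundary. Boundary components without marked points are called \emph{holes}. The lifts of the marked points to the universal cover are cyclically ordered, and we regard them as the \emph{vertices} of an infinite polygon, on which the free group $\Gamma=\pi_1(S)$ acts freely. A \emph{diagonal} is a pair of distinct vertices. Its length is infinite if they lie on different boundary lines of the cover. An \emph{arc} is a $\Gamma$-orbit of diagonals, so arcs may intersect themselves. A \emph{$k$-triangulation of $S$} is a maximal set $T$ of arcs whose union $\wt T$ is admissible. Its stars are the $\Gamma$-orbits of stars contained in $\wt T$.

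Adding one arc adds infinitely many diagonals, which may obstruct each other. So it is not clear that $\wt T$ is maximal among all admissible sets of diagonals. Lepoutre and Pilaud \cite[Part III]{Lep} studied the sets with this stronger property, decomposed them into stars, and conjectured that the two kinds of maximality agree. Solotko, Tung, Yang and Zhang \cite{STYZ} observed that this fails for an annulus with a hole. For that surface and $k=2$ they proved an analogue of Theorem~\ref{th:polygon}. For general surfaces and general $k$ they made two conjectures. The Star Decomposition Conjecture says that an angle of $\wt T$ formed by lifts of two different arcs lies in a unique star. The Maximal Lifting Conjecture says that no diagonal whose own orbit is admissible can be added to $\wt T$.

In this paper we prove both conjectures for all the surfaces above. We also show that the conjecture of Lepoutre and Pilaud holds precisely when there are no holes.

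\begin{theorem}\label{th:main}
Suppose that $S$ has no holes, and let $T$ be a $k$-triangulation of $S$.
\begin{enumerate}
\item[(a)] No diagonal can be added to $\wt T$.
\item[(b)] Every angle of $\wt T$ lies in exactly one star of $\wt T$.
\item[(c)] $T$ has $2kn-k(2k+1)\chi$ arcs and $n-2k\chi$ stars.
\item[(d)] If $x\in T$ has length greater than $k$, then $T\setminus\{x\}$ is contained in exactly one other $k$-triangulation.
\end{enumerate}
\end{theorem}

With $q$ holes, the counts become $2kn-k(2k+1)\chi-kq$ and $n-2k\chi-q$ (Theorem~\ref{th:holes}).

Section~\ref{sec:completion} describes an explicit way of completing a set of arcs. Section~\ref{sec:neutral} shows that the result is admissible, and Section~\ref{sec:why} shows that it is maximal in the cover. In Section~\ref{sec:stars} we deduce Theorem~\ref{th:main}. Surfaces with holes are treated in Section~\ref{sec:holes}.

\subsection{Notation}

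Diagonals of length at most $k$ are called \emph{trivial}. They belong to no $(k+1)$-crossing, and they form $kn$ arcs. The vertex that follows $a$ counterclockwise is denoted $a^+$.

A \emph{system of gates} is a tree, whose nodes are called \emph{tiles} and whose edges are called \emph{gates}, together with an assignment of each vertex to a tile. We require that deleting a gate splits the vertices into two nonempty intervals, the \emph{sides} of the gate. A diagonal \emph{passes through} the tiles and gates on the path between the tiles of its ends. Two crossing diagonals pass through a common tile, since otherwise a gate would separate them. By the Helly property of subtrees, all the diagonals of a crossing pass through a common tile.

If $S$ has no holes, cut it into a disk along $1-\chi$ disjoint simple curves that join unmarked boundary points. The lifts of the disk and of the curves are the tiles and gates of the \emph{standard system}. Here $\Gamma$ acts freely and transitively on the tiles, and each tile has finitely many gates and vertices. Each gate joins two different boundary lines, and only finitely many lifts of a given arc pass through it.

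Let $e$ be a gate, and order its sides $I$ and $J$ counterclockwise. We represent a diagonal through $e$ by a square $(a,b)$ of the \emph{diagram} $I\times J$, in row $a$ and column $b$. Write $(a,b)\prec(a',b')$ if $a<a'$ and $b<b'$. Diagonals through $e$ form a crossing exactly when they form a \emph{chain} for $\prec$.

Given a set $X$ of diagonals, let $h_e({<}a,{\le}b)$ be the largest size of a chain of $X$ in the rows before $a$ and the columns up to $b$. We use the same notation for other initial segments of $I$ and $J$. The collection of all these numbers, over all gates, is the \emph{shadow} of $X$. The level curves of $h_e$ are non-crossing lattice paths, the shadow lines of Viennot \cite{Vie}.

\section{The completion}\label{sec:completion}

Fix a system of gates and a set $X$ of diagonals. Let $x=(a,b)$ be a diagonal through $e$, not necessarily in $X$. We say that, at $e$,
\begin{align*}
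&x\text{ is \emph{supported at} }a\quad\text{if}\quad h_e({\le}a,{<}b)>h_e({<}a,{<}b),\\
&x\text{ is \emph{supported at} }b\quad\text{if}\quad h_e({<}a,{\le}b)>h_e({<}a,{<}b).
\end{align*}
These notions do not depend on which side indexes the rows. If $x$ is supported at a vertex, then some diagonal of $X$ through $e$ ends at that vertex.

We call $x$ a \emph{corner} if at some gate it is supported at both ends. The corners at $e$ are the points of Viennot's skeleton. We call $x$ \emph{neutral} if, at every gate through which it passes, it is supported at one end or both. A \emph{home} of $x$ is a tile $t$ on its path such that at no gate is $x$ supported at the end lying on the same side as $t$. All these notions depend only on the shadow of $X$.

Now suppose that $S$ has no holes, and use the standard system. Take finitely many arcs with admissible union, and let $X$ consist of their lifts and all trivial diagonals. The completion of $X$ is built as follows.
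\begin{itemize}
\item Add all the corners of $X$, obtaining a set $X_1$.
\item Fix a tile $t$. Among the neutral diagonals outside $X_1$ with home $t$, choose a maximal set $N$ such that $X_1\cup N$ is admissible.
\item Let $\Delta=X_1\cup\Gamma N$.
\end{itemize}

For example, let $k=2$, and let $S$ be an annulus with one marked point on each boundary component. The vertices are $v_i$ and $z_i$ for $i\in\mathbb Z$, and tile $i$ contains $v_i$ and $z_i$. Let $x_d$ be the arc of $(v_0,z_d)$. If $X$ consists of the trivial diagonals, its diagram at the gate between tiles $0$ and $-1$ is the following, with empty rows and columns omitted.
\[
\begin{array}{c|cccc}
 & z_{-1}&z_{-2}&v_{-2}&v_{-1}\\ \hline
v_0&\cdot&\cdot&\times&\times\\
v_1&\cdot&\cdot&\cdot&\times\\
z_1&\times&\cdot&\circ&\cdot\\
z_0&\times&\times&\cdot&\circ
\end{array}
\]
The circles are the corners, so the first step adds $x_3$ and $x_1$. The diagonals with home $0$ that can then be added are $(v_0,z_0)$, $(v_{-1},z_1)$ and $(v_{-2},z_2)$. They form a $3$-crossing, and $N$ consists of any two of them. Together with the four trivial arcs, we get eight arcs.

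The construction never checks corners against each other, nor the translates of $N$ against each other, and it ignores diagonals that are not neutral. The next two sections show that $\Delta$ is nevertheless admissible and maximal.

\section{Neutral diagonals}\label{sec:neutral}

In this section the system of gates is arbitrary, and $X$ is a set with finitely many diagonals through each gate. We start with an exchange argument.

\begin{lemma}\label{lemma:exchange}
Suppose that $x=(a,b)\in I\times J$ is supported at $b$ at the gate $e$. Let $C\subseteq X\cup\{x\}$ be a crossing that contains $x$ and has no diagonal with both ends in $I$. Let $C_0$ consist of $x$ and the diagonals $y\in C$ through $e$ with $y\prec x$, and let $c$ be the first column that meets $C_0$. Then $X$ contains a chain $C_0'$ of size $|C_0|$ in the rows before $a$ and the columns from $c$ to $b$. Moreover, $(C\setminus C_0)\cup C_0'$ is a crossing of size $|C|$.
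\end{lemma}

\begin{proof}
Write $C_0=\{x_1\prec\dots\prec x_{p+1}=x\}$ and $m=h_e({<}a,{<}b)$, so that $p\le m$. Take a chain of $X$ of size $m+1$ in the rows before $a$ and the columns up to $b$. Let $y_0\prec\dots\prec y_p$ be its last $p+1$ members. Note that $y_p$ lies in column $b$. If $y_0$ lies in column $c$ or later, take $C_0'=\{y_0,\dots,y_p\}$.

Otherwise, let $i\le p$ be the largest index such that $y_{i-1}$ lies in an earlier column than $x_i$. Suppose that it also lies in an earlier row. Then the $m-p+i$ members of the chain up to $y_{i-1}$, followed by $x_i,\dots,x_p$, form a chain of size $m+1$ preceding $x$, which is impossible. Hence $x_i$ lies in an earlier row than $y_i$. It also lies in an earlier column, because the column of $y_i$ is not earlier than that of $x_{i+1}$. So we can take $C_0'=\{x_1,\dots,x_i,y_i,\dots,y_p\}$.

A diagonal of $C\setminus C_0$ either follows $x$ in the diagram, or has both ends in $J$, one before $c$ and one after $b$. In both cases it crosses every member of $C_0'$.
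\end{proof}

\begin{lemma}\label{lemma:home}
If $x=(a,b)$ is supported at $b$ at some gate, then it is supported at $b$ at every later gate on its path from $a$ to $b$. Consequently, corners are neutral and have no home, and every other neutral diagonal has exactly one home.
\end{lemma}

\begin{proof}
Let $e$ be the given gate and $e'$ a later one, so that their sides satisfy $I\subseteq I'$ and $J'\subseteq J$. Let $C$ consist of $x$ and a longest chain of $X$ preceding $x$ in the diagram of $e'$. Lemma~\ref{lemma:exchange}, applied at $e$, turns $C$ into a chain of $X$ of the same size in the diagram of $e'$. This chain lies in the rows before $a$ and the columns up to $b$, which proves the first statement.

Thus the gates where $x$ is supported at $b$ form a final segment of its path. By symmetry, those where it is supported at $a$ form an initial segment. For a corner the two segments overlap, so they cover the path, and a gate in the overlap rules out every home. For any other neutral diagonal they partition the gates of the path, and the tile between them is the only home.
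\end{proof}

\begin{lemma}\label{lemma:shadow}
The shadow of $X$ does not change if we add, or if we remove, any set of neutral diagonals.
\end{lemma}

\begin{proof}
Chains are finite, so for additions it is enough to add one neutral diagonal $x=(a,b)$ at a time. In a chain containing $x$, the part up to $x$ can be replaced by a chain of $X$ that is at least as long and lies in the rows up to $a$ and the columns up to $b$.

Now remove a set $Y$ of neutral diagonals. Fix a gate $e$ and a product of initial segments, and use induction on the number of diagonals of $X$ in this region. Let $y=(a,b)$ be the last member of a longest chain of $X$ in it. If $y\notin Y$, apply the induction hypothesis to the rows before $a$ and the columns before $b$, and append $y$. If $y\in Y$, then $h_e({\le}a,{<}b)$ or $h_e({<}a,{\le}b)$ equals the size of the chain. These regions omit $y$, so the induction hypothesis applies to them.
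\end{proof}

The next result says that neutral diagonals with different homes do not obstruct each other. It is our substitute for cutting the surface into pieces.

\begin{prop}\label{prop:independent}
Let $X$ be admissible, let $M$ be a set of neutral diagonals outside $X$, and let $M_t$ be the set of members of $M$ with home $t$. If $X\cup M_t$ is admissible for every tile $t$, then so is $X\cup M$. In particular, $X$ stays admissible when all its corners are added.
\end{prop}

\begin{proof}
Suppose not, and take a $(k+1)$-crossing $C\subseteq X\cup M$ with $|C\cap M|$ as small as possible. Its diagonals pass through a common tile $t$. By hypothesis, some $x\in C\cap M$ does not have home $t$. So there is a gate with sides $I$ and $J$, with $t$ on the side of $J$, at which $x$ is supported at its end in $J$. No diagonal of $C$ has both ends in $I$, since all of them pass through $t$.

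By Lemma~\ref{lemma:shadow}, the set $X'=X\cup(C\setminus\{x\})$ has the same shadow as $X$. Lemma~\ref{lemma:exchange}, applied to $X'$, gives a $(k+1)$-crossing in $X'$. It has fewer members in $M$ than $C$ does, a contradiction. The last statement follows from Lemma~\ref{lemma:home}.
\end{proof}

\section{Why is the completion maximal?}\label{sec:why}

We now show that, once the corners are present, only neutral diagonals can be added. This is where the marked points on the boundary are needed.

Let $e$ be a gate that joins two different boundary lines, both containing vertices. Denote its first $k$ rows by $a_1<\dots<a_k$ and its last $k$ rows by $\alpha_1<\dots<\alpha_k$. Define the columns $b_i$ and $\beta_i$ in the same way. Since $\alpha_k^+=b_1$ and $\beta_k^+=a_1$, the diagonals $(\alpha_i,b_j)$ and $(a_j,\beta_i)$ are trivial for $j\le i$.

In the next two lemmas, $X$ is admissible, has finitely many diagonals through $e$, and contains all trivial diagonals and all its corners at $e$. We write $h=h_e$.

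\begin{lemma}\label{lemma:chain}
Let $0\le m<k$. If $a\le\alpha_{m+1}$, $b\le\beta_{m+1}$ and $h({<}a,{<}b)\le m$, then $X$ has a chain of size $k-m$ in the rows from $a$ on and the columns from $b$ on.
\end{lemma}

\begin{proof}
Increase $a$, and then $b$, as far as the three hypotheses allow. This is possible because only finitely many rows and columns meet $X$. We claim that now $(a,b)\in X$.

We may assume that $(a,b)$ is nontrivial. If $a<\alpha_{m+1}$, then $h({\le}a,{<}b)>m$ by the choice of $a$. If $a=\alpha_{m+1}$, then $b>b_{m+1}$, and the same inequality follows from the chain
\begin{equation}\label{eq:trivial}
(\alpha_1,b_1)\prec\dots\prec(\alpha_{m+1},b_{m+1}).
\end{equation}
Similarly, $h({<}a,{\le}b)>m$. So $(a,b)$ is a corner, and the claim follows.

If $m+1=k$ we are done. Otherwise $(a^+,b^+)$ satisfies the hypotheses with $m+1$ in place of $m$, and we continue from there.
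\end{proof}

\begin{lemma}\label{lemma:blocked}
Let $x=(a,b)$ be a nontrivial diagonal through $e$, and let $m=h({<}a,{<}b)$.
\begin{enumerate}
\item[(a)] If $m<k$, then $a\le\alpha_{m+1}$, with equality only if $x$ is supported at $a$. The analogous statement holds for $b$ and $\beta_{m+1}$.
\item[(b)] If $x\notin X$ is supported at neither end at $e$, then $x$ forms a $(k+1)$-crossing with $k$ diagonals of $X$ through $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a\ge\alpha_{m+1}$. Since $x$ is nontrivial, $b>b_{m+1}$. The chain (\ref{eq:trivial}) then forces $a=\alpha_{m+1}$ and shows that $x$ is supported at $a$. The argument for $b$ is symmetric, so (a) holds.

Part (b) is clear if $m=k$, so let $m<k$. The hypotheses give $h({\le}a,{\le}b)=m$. By (a), Lemma~\ref{lemma:chain} applies to $(a^+,b^+)$ and $m$. Thus $x$ is preceded by a chain of size $m$ and followed by one of size $k-m$.
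\end{proof}

\begin{theorem}\label{th:completion}
The set $\Delta$ of Section~\ref{sec:completion} is admissible, it consists of finitely many arcs, and no diagonal can be added to it.
\end{theorem}

\begin{proof}
The set $X_1$ is $\Gamma$-invariant, and it is admissible by Proposition~\ref{prop:independent}. It has the same shadow as $X$, so it contains its own corners. It consists of finitely many arcs, because a corner at $e$ lies in a row and a column that meet $X$.

Consider a neutral diagonal with home $t$. Each of its ends is a vertex of $t$, or else the diagonal is supported at that end at some gate of $t$. This leaves finitely many possibilities, so $N$ is finite. Since $\Gamma$ acts freely on tiles, the members of $\Gamma N$ with home $gt$ are those of $gN$. Hence $\Delta$ is admissible by Proposition~\ref{prop:independent}.

Suppose that $y$ can be added to $\Delta$. By Lemma~\ref{lemma:blocked}(b), applied to $X_1$, the diagonal $y$ is neutral. It is not a corner, so it has a home $gt$. Then $g^{-1}y$ has home $t$ and can be added to $X_1\cup N$, contrary to the choice of $N$.
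\end{proof}

\section{Stars and flips}\label{sec:stars}

In this section $S$ has no holes and we use the standard system. Let $\Delta$ be an admissible union of finitely many arcs to which no diagonal can be added. By Proposition~\ref{prop:independent}, it contains all its corners. The decomposition of such sets into stars is due to Lepoutre and Pilaud \cite{Lep}. We derive it, along with the resulting count, to keep the paper self-contained.

\subsection{The stars of a $k$-triangulation}

\begin{lemma}\label{lemma:finite}
For every finite set of tiles, there is a $k$-triangulation $\Delta_Z$ of the polygon on some finite set $Z$ of vertices such that $\Delta$ and $\Delta_Z$ have the same diagonals through these tiles.
\end{lemma}

\begin{proof}
Let $t$ be a tile. We first find a finite set $F_t\subseteq\Delta$ such that every $x\notin\Delta$ through $t$ forms a $(k+1)$-crossing with $k$ members of $F_t$.

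Suppose that each diagonal of $\Delta$ passes through at most $\ell$ gates. Only finitely many $x$ through $t$ pass through at most $2\ell$ gates, and for each of them we put a suitable $k$-crossing in $F_t$. Any other $x$ passes through a gate $e$, within distance $\ell+1$ of $t$, that has at least $\ell$ further gates of $x$ on each side. No diagonal of $\Delta$ through $e$ shares an end with $x$, so Lemma~\ref{lemma:blocked}(b) applies. It is therefore enough to put in $F_t$ the diagonals of $\Delta$ through these finitely many gates.

Let $Z$ consist of the ends of the diagonals in the sets $F_t$ and of the diagonals of $\Delta$ through the given tiles. Any $k$-triangulation of $Z$ containing all these diagonals has the required property.
\end{proof}

If $u$ is a vertex of one of the given tiles, then $Z$ contains its $k$ nearest vertices on each side. So a diagonal at $u$ has length less than, equal to, or greater than $k$ in $Z$ exactly when it does in the cover. Choose the tiles to contain all vertices within distance $2k+1$ of $u$ in the graph $\Delta$. Then $\Delta$ and $\Delta_Z$ have the same angles and the same stars at $u$. It follows that Theorem~\ref{th:polygon}(b) holds for $\Delta$.

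\begin{lemma}\label{lemma:count}
Modulo $\Gamma$, the set $\Delta$ has $n-2k\chi$ stars and $2kn-k(2k+1)\chi$ diagonals.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts freely on diagonals and on stars. Let $s$ be the number of orbits of stars, which is finite. An ordinary triangulation of $S$ has $n-2\chi$ triangles. Realizing them as ideal hyperbolic triangles identifies the cover with a convex region $\Omega$ of the hyperbolic plane, with its vertices at infinity. A fundamental domain has area $\pi(n-2\chi)$.

Traverse each star by the steps $s_i\to s_{i+k}$. The integral of its winding number is the sum of the signed areas of the triangles joining $s_0$ to the $2k-1$ steps that avoid $s_0$. Exactly $k-1$ steps have $s_0$ on their right, so the integral is $\pi$.

Let $W(p)$ be the sum of the winding numbers of all the stars around a point $p$. Let $B(p)$ be the number of diagonals of length $k$ that have $p$ on the side with $k-1$ vertices. Both sums are locally finite. By Theorem~\ref{th:polygon}(b), $W+B$ does not change when $p$ moves across a diagonal. Just outside a side of $\Omega$ we have $W=0$ and $B=k$, so $W+B=k$ on $\Omega$. A diagonal of length $k$ cuts off a part of $\Omega$ of area $(k-1)\pi$. Integrating over a fundamental domain gives
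\[
\pi s+(k-1)\pi n=k\pi(n-2\chi),
\]
so $s=n-2k\chi$.

If there are $r$ nontrivial arcs, then counting incidences between stars and diagonals gives $(2k+1)s=2r+n$. Hence $r=kn-k(2k+1)\chi$, and it remains to add the $kn$ trivial arcs.
\end{proof}

Now let $T$ be any $k$-triangulation of $S$. By Theorem~\ref{th:completion} and Lemma~\ref{lemma:count}, its finite subsets have bounded size, so $T$ is finite. By maximality, $\wt T$ equals its own completion. This proves parts (a), (b) and (c) of Theorem~\ref{th:main}.

\subsection{The flips of a $k$-triangulation}

Reversing the orientation of $S$ reverses the order of the rows and of the columns in every diagram. This gives \emph{backward} versions of support, corners and neutrality, to which all our results apply.

\begin{lemma}\label{lemma:types}
A nontrivial diagonal of $\Delta$ is neutral or is a backward corner. It is not both a corner and a backward corner.
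\end{lemma}

\begin{proof}
Let $y=(a,b)\in\Delta$ be nontrivial and pass through $e$. Let $m$ and $m'$ be the largest sizes of chains of $\Delta$ preceding and following $y$, so that $m+m'\le k-1$.

Suppose that $y$ is supported at neither end at $e$. By Lemma~\ref{lemma:blocked}(a), Lemma~\ref{lemma:chain} applies to $(a^+,b)$ and to $(a,b^+)$. It gives chains of size $k-m>m'$, so $y$ is a backward corner.

Suppose instead that $y$ is a corner at $e$ and a backward corner at some gate. By Lemma~\ref{lemma:home}, it is backward supported at $e$ at some end, say $b$. So there is a chain of size $m'+1$ in the rows after $a$ and the columns from $b$ on. There is also a chain of size $m+1$ in the rows up to $a$ and the columns before $b$. Concatenating them gives $m+m'+2\le k$. But Lemma~\ref{lemma:blocked}(a) lets us apply Lemma~\ref{lemma:chain} to $(a^+,b^+)$ and $m+1$. This gives $m'\ge k-m-1$, a contradiction.
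\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
Let $\Delta=\wt T$, let $x$ now denote a lift of the given arc, and let $X=\Delta\setminus\Gamma x$. By part (c), we must show that exactly two arcs can be added to $X$.

Assume first that $X$ contains all its corners. Every diagonal that can be added to $X$ is then neutral and has a unique home. Let $t$ be the home of $x$. By Proposition~\ref{prop:independent}, the arcs that can be added to $X$ correspond bijectively to the diagonals with home $t$ that can be added to $X$. By the same proposition, each of these can be added to $\Delta\setminus\{x\}$. No diagonal with a different home can, since it could then be added to $\Delta$.

It remains to count the diagonals that can be added to $\Delta\setminus\{x\}$. Take any finite set of candidates that includes all pairs of vertices of the two stars containing $x$. Apply Lemma~\ref{lemma:finite} to the tiles through which they pass. A diagonal crossing a candidate passes through one of these tiles. So a candidate can be added to $\Delta\setminus\{x\}$ exactly when it can be added to $\Delta_Z\setminus\{x\}$. By Theorem~\ref{th:polygon}(c), exactly two can.

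The case where $X$ contains all its backward corners is symmetric. In the remaining case, $X$ misses a corner $y^+$ and a backward corner $y^-$. The orbit of either one can be added to $X$, by Proposition~\ref{prop:independent}. Let $\Delta'=X\cup\Gamma y$ be the lift of any $k$-triangulation containing $X$, and apply Lemma~\ref{lemma:types} to it. If $y$ is neutral in $\Delta'$, then $X$ and $\Delta'$ have the same corners by Lemma~\ref{lemma:shadow}, so $y^+\in\Gamma y$. Otherwise $y$ is backward neutral, and $y^-\in\Gamma y$.

Finally, suppose that $\Gamma y^+=\Gamma y^-$. Adding this orbit changes neither the shadow nor the backward shadow. So $y^+$ is both a corner and a backward corner of $X\cup\Gamma y^+$, contrary to Lemma~\ref{lemma:types}.
\end{proof}

\section{Generalization to surfaces with holes}\label{sec:holes}

Now let $S$ have $q\ge1$ holes. Let $A$ be a boundary line of the cover that lies over a hole. Order the vertices counterclockwise starting from $A$, and let $g$ be the generator of the stabilizer of $A$ with $gv>v$ for all $v$.

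\begin{theorem}\label{th:holes}
Let $T$ be a $k$-triangulation of $S$. For each $A$ there is a sequence of vertices $v_i=g^iv_0$ such that $(v_i,v_{i+k})\in\wt T$ for all $i$, and the following hold.
\begin{enumerate}
\item[(a)] The diagonals that can be added to $\wt T$ are exactly those of the form $(v_i,v_j)$ with $j-i>k$, for some $A$.
\item[(b)] Every angle of $\wt T$, other than the angles $\{(v_{i-k},v_i),(v_i,v_{i+k})\}$, lies in exactly one star of $\wt T$.
\item[(c)] $T$ has $2kn-k(2k+1)\chi-kq$ arcs and $n-2k\chi-q$ stars.
\end{enumerate}
\end{theorem}

The orbit of a diagonal in (a) is not admissible, and the angles excluded in (b) consist of two lifts of one arc. So the two conjectures of \cite{STYZ} follow. For the annulus, the existence of the diagonals $(v_i,v_{i+k})$ appears in \cite{STYZ}.

\subsection{The arc around a hole}

Let $S^+$ be obtained from $S$ by marking one point on each hole. Theorem~\ref{th:main} for $S^+$ shows that $T$ is finite.

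Cut $S$ into disks and annuli, each annulus having a hole as one of its boundary components. We do this along disjoint simple curves that end at unmarked points of marked boundary components and are not parallel to the boundary. (If $S$ is an annulus, no curves are needed.) Their lifts form a system of gates, which we call the \emph{first system}. The line $A$ borders a tile $t_A$ with stabilizer $\langle g\rangle$. By Proposition~\ref{prop:independent}, $\wt T$ contains all its corners, so Lemma~\ref{lemma:blocked} applies at every gate.

Write diagonals as $(a,b)$ with $a<b$. Such a diagonal \emph{straddles} the vertices strictly between $a$ and $b$, and also the \emph{gaps} between consecutive vertices in that range. Every diagonal of $\wt T$ satisfies
\begin{equation}\label{eq:span}
b\le g^ka,
\end{equation}
since otherwise its images under $1,g,\dots,g^k$ would cross pairwise. Each gap defines a gate, whose sides are the vertices before it and after it. Only finitely many diagonals of $\wt T$ pass through this gate, because it is realized by a compact path from the gap to $A$.

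Call a vertex \emph{exposed} if no $k$-crossing of $\wt T$ consists of diagonals straddling it.

\begin{lemma}\label{lemma:exposed}
The exposed vertices form a single orbit $\{v_i=g^iv_0\}$, and $(v_0,v_k)\in\wt T$.
\end{lemma}

\begin{proof}
Choose a gap $\gamma$ that meets the boundary of $t_A$. Among the diagonals of $\wt T$ straddling $\gamma$, take $(r,r')$ with $r$ smallest and then $r'$ largest. A diagonal of $\wt T$ that starts before $r$ ends before $\gamma$. It follows that any diagonal of $\wt T$ straddling $r$ or $r'$ crosses $(r,r')$. So both vertices are exposed.

We claim that
\begin{equation}\label{eq:add}
\text{$(r,u)$ can be added to $\wt T$ for every exposed $u>r'$.}
\end{equation}
Indeed, consider a $k$-crossing of $\wt T$ whose members all cross $(r,u)$. Each member straddles $r$ or $u$, and at least one straddles $r$. Those that straddle $r$ end before $\gamma$, so the others start before $\gamma$. Then all of them cross $(r,r')$, which is impossible.

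Suppose that the exposed vertices form more than one orbit. Choose an exposed $u$ with $r'<u<gr'$, and let $x=(r,u)$. We will show that $\Gamma x$ can be added to $\wt T$, contrary to the maximality of $T$.

Let the \emph{second system} consist of the gates at the gaps immediately before the vertices $g^ir'$. Every such gate on the path of $x$ is also on the path of $(r,r')$. A chain preceding $x$ at that gate consists of diagonals that start before $r$, so it can be extended by $(r,r')$. Thus $x$ is supported at $r$, and it is neutral. The group $\langle g\rangle$ acts freely on the tiles of this system. By (\ref{eq:add}) and Proposition~\ref{prop:independent}, $\wt T\cup\langle g\rangle x$ is admissible.

In the first system, $x$ passes through $t_A$. If it leaves $t_A$ toward $r$ through a gate, the same argument shows that it is supported at $r$ there. Suppose that it leaves $t_A$ toward $u$ through a gate $f$, and let the side of $u$ index the columns. Put $w=g^{-2k-1}r$. By (\ref{eq:span}), no diagonal of $\wt T$ straddling $w$ crosses one straddling $u$. Both vertices are exposed, so $(w,u)$ can be added to $\wt T$. By Lemma~\ref{lemma:blocked}(b), it is supported at some end at $f$. The rows $a$ with $w\le a<r$ are empty, since a diagonal in them would straddle $\gamma$. Hence $(w,u)$ is supported at $u$, and so is $x$.

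By Lemma~\ref{lemma:home}, $x$ is neutral in the first system and has no home other than $t_A$. So the members of $\Gamma x$ with a given home lie in one translate of $\langle g\rangle x$. Proposition~\ref{prop:independent} shows that $\wt T\cup\Gamma x$ is admissible, the desired contradiction.

For the last statement, use the gate at the gap immediately before $v_k$, with the earlier vertices as rows. The trivial diagonals give a chain of size $k$ in its diagram. For $1\le i\le k$, let $r_i$ be the first row such that the rows up to $r_i$ contain a chain of size $i$. Then $r_1<\dots<r_k<v_k$, and $(r_i,b)$ is supported at $r_i$ for all large $b$.

If a $k$-crossing straddled $r_i$, it would form a $(k+1)$-crossing with $(r_i,b)$ for large $b$. Lemma~\ref{lemma:exchange}, with rows and columns interchanged, would then give a $(k+1)$-crossing in $\wt T$. So all the $r_i$ are exposed, and $r_1\le v_0$. Some diagonal of $\wt T$ joins $r_1$ to $v_k$ or to a later vertex. By (\ref{eq:span}), it is $(v_0,v_k)$.
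\end{proof}

\subsection{Marking the holes}

We call the diagonals $(v_i,v_{i+k})$ the \emph{loops} of $A$. In the cover of $S^+$, let $z_j=g^jz_0$ be the vertices on $A$, and extend the order defined by $A$ to all vertices not on $A$. For $i<i'$, the diagonals $(v_i,z_j)$ and $(v_{i'},z_{j'})$ cross exactly when $j>j'$. In that case $i'-j'\ge i-j+2$. Hence
\[
Y_A=\{(v_i,z_j):0\le i-j\le2k-1\}
\]
is admissible. No larger $g$-invariant set of diagonals $(v_i,z_j)$ is admissible, because any $2k+1$ integers include $k+1$ that differ pairwise by at least $2$.

Choose the sets $Y_A$ equivariantly. Let $\Delta^+$ be the union of $\wt T$, all the $Y_A$, and the trivial diagonals between new vertices.

\begin{lemma}\label{lemma:plus}
$\Delta^+$ is the lift of a $k$-triangulation of $S^+$.
\end{lemma}

\begin{proof}
First we check that a diagonal $(v_i',z_j')\in Y_{A'}$, with $A'\ne A$, satisfies (\ref{eq:span}) in the order defined by $A$. Say that $A$ lies between $v_m'$ and $v_{m+1}'$. Take the loop $(v_m',v_{m+k}')$ if $i\le m$, and the loop $(v_{m+1-k}',v_{m+1}')$ otherwise. In the order defined by $A$, both $v_i'$ and $z_j'$ lie weakly between the ends of this loop, which satisfies (\ref{eq:span}).

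Suppose that $C\subseteq\Delta^+$ is a $(k+1)$-crossing. It contains no trivial diagonal, so it meets some $Y_A$, and it is not contained in $Y_A$. Every member of $C\setminus Y_A$ satisfies (\ref{eq:span}) and straddles the end $v_i$ of every member of $C\cap Y_A$. So replacing each $(v_i,z_j)\in C$ by $(v_i,v_{i+k})$ gives another $(k+1)$-crossing. Repeating this, we reach one in $\wt T$. Thus $\Delta^+$ is admissible.

No arc between old vertices can be added, since $T$ is maximal. Consider a diagonal $(w,z_j)\notin\Delta^+$. If $w$ is on $A$, the diagonal has length greater than $k$, and its own orbit is not admissible. If $w$ is some $v_i$, its orbit cannot be added to $Y_A$. In any other case, $k$ loops of $A$ straddle $w$, and they form a $(k+1)$-crossing with $(w,z_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holes}]
The sequences $v_i$ come from Lemma~\ref{lemma:exposed}. By Lemma~\ref{lemma:plus} and Theorem~\ref{th:main}, $\Delta^+$ has $2k(n+q)-k(2k+1)\chi$ arcs and $n+q-2k\chi$ orbits of stars. We added $3k$ arcs for each hole, which gives the number of arcs of $T$.

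The set $\Delta^+$ contains the stars on
\[
v_0,\dots,v_k,z_0,z_{-1},\dots,z_{1-k}
\qquad\text{and}\qquad
v_0,\dots,v_{k-1},z_0,z_{-1},\dots,z_{-k}.
\]
Every diagonal of $Y_A$ lies in a translate of each, and therefore in no other star. The diagonals of length $k$ on $A$ contain no cycle, so they form no star by themselves. Hence all the remaining stars lie in $\wt T$, and there are $n-2k\chi-q$ orbits of them. This proves (c).

An angle of $\wt T$ that is not excluded in (b) is also an angle of $\Delta^+$. Its star lies in $\wt T$, because every angle of the two stars above uses a diagonal of $Y_A$. This proves (b).

The diagonals in (a) can be added by (\ref{eq:add}), since $r'=g^kr$. Conversely, suppose that $(u,w)$ can be added to $\wt T$. It is nontrivial, so it lies inside an angle at $u$. If that angle belongs to a star with $s_0=u$, then $w$ lies between $s_k$ and $s_{k+1}$. But then $(u,w)$ crosses the $k$-crossing $\{(s_i,s_{i+k}):1\le i\le k\}$. So by (b) we have $u=v_i$ for some $A$, and $w$ lies after $v_{i+k}$ or before $v_{i-k}$. If $w$ were not one of the $v_j$, the $k$ loops straddling $w$ would all cross $(u,w)$. This proves (a).
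\end{proof}

We have not treated marked points in the interior, non-orientable surfaces, or flips in the presence of holes. We also do not know whether the flips of Theorem~\ref{th:main}(d) connect all the $k$-triangulations of $S$.

\end{document}
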